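\documentclass{article}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\titleformat{\section}{\normalfont\large\scshape}{\thesection.}{1em}{}
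\titleformat{\subsection}{\normalfont\normalsize\scshape}{\thesubsection.}{1em}{}

\title{On Morita invariance of the hyperfocal quotient of a block.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the quotient of a defect group by its hyperfocal subgroup is determined, as a group, by the block algebra over a $p$-adic ring, up to Morita equivalence, derived equivalence or stable equivalence of Morita type. Every Morita equivalence is graded by this quotient, and so restricts to the hyperfocal subalgebras. Over a field we show that the group algebra of the quotient is an invariant of principal blocks.
\end{abstract}

\section{Introduction}

The first Hochschild cohomology of blocks has received much recent attention (see \cite{ABR}, \cite{Ant25}, \cite{Ant26}, \cite{LW25}, \cite{LW26}). One reason is that it is a Morita invariant, and so may help to decide how much of the local structure of a block is Morita invariant too. Over a field, the defect group is not an invariant \cite{GMR}. Over a $p$-adic ring it is an invariant of nilpotent blocks, by theorems of Roggenkamp and Scott \cite{RS}, Weiss \cite{Weiss} and Puig \cite[Theorem 8.2]{Puig99}. For an arbitrary block with defect group $P$, Linckelmann \cite{Lin18} used integrable derivations to prove that the rank of the abelian group $P/\foc$ is an invariant, where $\foc$ is the focal subgroup. Here we prove a theorem about all blocks which contains both of these statements.

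Let $\OO$ be a complete discrete valuation ring of characteristic zero, with algebraically closed residue field $k$ of characteristic $p$. Let $B$ be a block of $\OO G$ with maximal Brauer pair $(P,e_P)$. For $Q\leq P$, write $(Q,e_Q)$ for the unique Brauer pair on $Q$ contained in $(P,e_P)$. We use primes for the corresponding data of a second block $B'$ of $\OO G'$. All blocks are assumed to have non-trivial defect groups.

\begin{defn}
The \emph{hyperfocal subgroup} $\hyp(B)$ is the subgroup of $P$ generated by the elements $u^{-1}g^{-1}ug$, where $u\in Q\leq P$ and $g$ is a $p'$-element of $N_G(Q,e_Q)$. It is normal in $P$, and the \emph{hyperfocal quotient} of $B$ is
$$\Pi(B):=P/\hyp(B).$$
\end{defn}

The abelianisation of $\Pi(B)$ is $P/\foc$, and $\Pi(B)=P$ exactly when $B$ is nilpotent. For a principal block, $\Pi(B)\cong G/O^p(G)$ (see \cite{Puig00}).

\begin{theorem}\label{main}
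If there is a stable equivalence of Morita type between $B$ and $B'$, then $\Pi(B)\cong\Pi(B')$. In particular this holds if $B$ and $B'$ are Morita equivalent or derived equivalent.
\end{theorem}

The quotient can in fact be described with no reference to $G$.

\begin{corollary}\label{intrinsic}
A finite $p$-group $\Gamma$ is a quotient of $\Pi(B)$ if and only if $B$ is Morita equivalent to a crossed product of $\Gamma$ with an indecomposable $\OO$-algebra.
\end{corollary}

Puig showed that a source algebra of $B$ is graded by $\Pi(B)$. The identity component is called the hyperfocal subalgebra. Equivalences must respect this grading.

\begin{theorem}\label{graded}
Let $M$ be an indecomposable $B$-$B'$-bimodule inducing a stable equivalence of Morita type. There is an isomorphism $\alpha:\Pi(B')\to\Pi(B)$ for which the following hold.
\begin{enumerate}
\item The bimodule between source algebras corresponding to $M$ is graded by $\Pi(B)$, where the two quotients are identified by $\alpha$.
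\item $M$ has a vertex contained in $\{(u,u')\in P\times P': u\,\hyp(B)=\alpha(u'\hyp(B'))\}$.
\item If $M$ induces a Morita equivalence, then the hyperfocal subalgebras are Morita equivalent.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{principal}
If the principal blocks of $\OO G$ and $\OO G'$ are Morita equivalent, then there is an isomorphism $G/O^p(G)\cong G'/O^p(G')$ under which corresponding subgroups of $G$ and $G'$ have Morita equivalent principal blocks. In particular this applies to $O^p(G)$ and $O^p(G')$.
\end{corollary}

Our starting point is the solvability criterion of Antrobus \cite{Ant25}, which rests on a decomposition of $\HH^1(kP)$ indexed by $P/\Phi(P)$. This is the weight decomposition for the derivations $g\mapsto\chi(g)g$, where $\chi\in\Hom(P,k)$. For any block, the grading of a source algebra gives in the same way a map $\chi\mapsto D_\chi$ from $\Hom(\Pi(B),k)$ onto a torus in $\HH^1(k\otimes B)$.

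\begin{corollary}\label{torus}
The isomorphism $\HH^1(k\otimes B)\cong\HH^1(k\otimes B')$ induced by a stable equivalence of Morita type over $\OO$ sends $D_\chi$ to $D_{\chi\circ\alpha}$, for an isomorphism $\alpha:\Pi(B')\to\Pi(B)$.
\end{corollary}

A derivation is a first order deformation of the bimodule $B$. We consider instead deformations of $B$ over the group ring of an arbitrary finite $p$-group $\Gamma$, and show in Theorem \ref{classification} that they are classified by homomorphisms $\Pi(B)\to\Gamma$. The use of Weiss' theorem on bimodules goes back to \cite{Weiss} and \cite{Puig99}, and the case $|\Gamma|=p$ is close to the argument of \cite{Lin18}. For the relation between tori in $\HH^1$, gradings and coverings, see \cite{BR}.

Theorem \ref{main} is false with $k$ in place of $\OO$, by \cite{GMR}. Over $k$ we have a partial result.

\begin{theorem}\label{modular}
Suppose there is a stable equivalence of Morita type between $k\otimes B$ and $k\otimes B'$. If $B$ is a principal block, then $k\Pi(B')$ is a quotient of the algebra $k\Pi(B)$. If both blocks are principal, then $k\Pi(B)\cong k\Pi(B')$.
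\end{theorem}

\section{A reminder on blocks and permutation modules}

Let $R$ be $\OO$ or $k$. Unless we have reduced to $k$, modules over $R$-algebras are finitely generated and free over $R$. The Krull--Schmidt theorem holds for them. We regard an $RG$-$RG'$-bimodule as an $R[G\times G']$-module by $(g,g')m=gmg'^{-1}$. Standard facts on blocks quoted without a reference can be found in \cite{LinBook}.

\subsection{The Brauer construction}

Let $H$ be a finite group. An $\OO H$-module $U$ is a \emph{$p$-permutation module} if it has a basis permuted by a Sylow $p$-subgroup of $H$. Direct summands of $p$-permutation modules are $p$-permutation modules. For a $p$-subgroup $X\leq H$, the Brauer quotient is the $k[N_H(X)/X]$-module
$$U(X):=U^X\Big/\Big(J(\OO)U^X+\sum_{X_0<X}\operatorname{Tr}_{X_0}^X(U^{X_0})\Big).$$
If $\Omega$ is an $X$-stable basis of $U$, then the fixed points $\Omega^X$ give a basis of $U(X)$.

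\begin{theorem}[{\cite[Theorem 3.2]{Broue}}]\label{broue}
Let $U$ be an indecomposable $p$-permutation $\OO H$-module. Its vertices are the maximal $p$-subgroups $X$ with $U(X)\neq0$. For such an $X$, the $k[N_H(X)/X]$-module $U(X)$ is projective, and it determines $U$ among the indecomposable $p$-permutation modules with vertex $X$.
\end{theorem}

The next theorem is due to Weiss \cite{Weiss} for $\OO=\mathbb{Z}_p$. For general $\OO$ see \cite{MSZ}.

\begin{theorem}\label{weiss}
Let $N$ be a normal subgroup of a finite $p$-group $S$, and $U$ an $\OO S$-module. If $U$ is free over $\OO N$ and $U^N$ is a permutation $\OO[S/N]$-module, then $U$ is a permutation module.
\end{theorem}

\subsection{Source algebras}

Write $B=\OO Gb$ and $\Pi=\Pi(B)$, and write $\bar u$ for the image in $\Pi$ of $u\in P$. The $\OO[G\times G]$-module $B$ is an indecomposable $p$-permutation module with vertex $\Delta P=\{(u,u):u\in P\}$. For a $p$-subgroup $Q\leq G$ we have
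$$B(\Delta Q)=\bigoplus_e kC_G(Q)e,$$
where $e$ runs over the blocks of $kC_G(Q)$ with $\Br_Q(b)e=e$. When $Q=P$, these are the $N_G(P)$-conjugates of $e_P$.

A \emph{source idempotent} is a primitive idempotent $i$ of $B^P$ with $\Br_P(i)e_P\neq0$, and $iBi$ is a \emph{source algebra}. We will use the following facts.
\begin{itemize}
\item $\Br_Q(i)\in kC_G(Q)e_Q$ for all $Q\leq P$.
\item $BiB=B$, and the bimodule $B$ is a direct summand of $Bi\otimes_{\OO P}iB$.
\item $iBi$ is free as a left and as a right $\OO P$-module, of rank prime to $p$.
\end{itemize}

\begin{defn}
A \emph{graded model} of $B$ is an algebra $A=jBj$, where $j\in B^P$ is an idempotent with $\Br_P(j)e_P\neq0$, together with a grading $A=\bigoplus_{\sigma\in\Pi}A_\sigma$ such that $uj\in A_{\bar u}$ for all $u\in P$.
\end{defn}

A primitive decomposition of such a $j$ in $B^P$ contains a source idempotent. So $Bj$ induces a Morita equivalence between $B$ and $A$.

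\begin{theorem}[{\cite[Theorem 1.8]{Puig00}}]\label{puig}
A source algebra $iBi$ has a grading which makes it a graded model of $B$.
\end{theorem}

If $B$ is the principal block, then $b\in\OO O^p(G)$. So $B$ itself, graded by $G/O^p(G)$, is also a graded model.

\subsection{Crossed products}

Let $\Lambda$ be an $\OO$-algebra, free of finite rank, graded by a finite group $K$. It is a \emph{crossed product} of $K$ with $\Lambda_1$ if each component contains a unit. Graded models are crossed products. For $K_0\leq K$ write $\Lambda_{K_0}=\bigoplus_{\sigma\in K_0}\Lambda_\sigma$. We need Green's indecomposability theorem in this setting, and recall its proof.

\begin{proposition}\label{green}
Let $\Lambda$ be a crossed product graded by a $p$-group $K$, and let $K_0\leq K$. If $W$ is an indecomposable $\Lambda_{K_0}$-module, then $\Lambda\otimes_{\Lambda_{K_0}}W$ is indecomposable.
\end{proposition}
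\begin{proof}
As $K_0$ is subnormal, we may assume it is normal of index $p$. The endomorphism algebra $E$ of the induced module is graded by $K/K_0$, and $E_1=\End(W)$ is local with residue field $k$. The non-invertible homogeneous elements span a graded ideal $I$ with $I_1=J(E_1)$. Then $I$ is nilpotent modulo $J(\OO)E$, so $I\subset J(E)$. The quotient $E/I$ is either $k$ or $k[x]/(x^p-c)$ for some $c\in k^\times$. Both are local.
\end{proof}

\section{Deformations over a $p$-group}

\subsection{First properties}

Throughout, $\Gamma$ is a finite $p$-group, so $R\Gamma$ is a local ring. For an $RH$-$R\Gamma$-bimodule $Y$, write $Y_\Gamma=Y\otimes_{R\Gamma}R$.

\begin{defn}
A \emph{$\Gamma$-deformation} of an $RH$-module $U$ is an $RH$-$R\Gamma$-bimodule $Y$ which is free over $R\Gamma$ and has $Y_\Gamma\cong U$. Taking $H=G\times G$, we write $\Def(B,\Gamma)$ for the set of isomorphism classes of $\Gamma$-deformations of $B$.
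\end{defn}

By Nakayama's lemma, a deformation of an indecomposable module is indecomposable, and it lies in the same block of $RH$. Given a homomorphism $\eta:\Gamma\to\Gamma_1$, we obtain a $\Gamma_1$-deformation
$$\eta_*Y:=Y\otimes_{R\Gamma}R\Gamma_1,$$
whose isomorphism class depends only on the $\Gamma_1$-conjugacy class of $\eta$. So $\Def(B,-)$ is a functor on the category $\mathcal{C}$ whose objects are finite $p$-groups and whose morphisms are conjugacy classes of homomorphisms.

\begin{lemma}\label{split}
Let $Y$ be a $\Gamma$-deformation of $U\oplus Z$, where $Z$ is a projective $RH$-module. Then $Y\cong Y_0\oplus(Z\otimes R\Gamma)$ for a $\Gamma$-deformation $Y_0$ of $U$. In particular, deformations of projective modules are projective $R[H\times\Gamma]$-modules.
\end{lemma}
\begin{proof}
The $R[H\times\Gamma]$-module $Z\otimes R\Gamma$ is projective, so the map $Z\otimes R\Gamma\to Z\to U\oplus Z$ lifts to a map $f:Z\otimes R\Gamma\to Y$. This is a map between free modules over the local ring $R\Gamma$, and it is split injective on coinvariants. Hence it is split injective over $R\Gamma$, and so over $R$. An $R$-split injection from a projective module over a group algebra splits. A complement $Y_0$ is projective, hence free, over $R\Gamma$, and its coinvariants are $U$.
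\end{proof}

Gradings give deformations. If $\Lambda$ is graded by $\Gamma$, let $Y(\Lambda)=\Lambda\otimes\OO\Gamma$, with $\Gamma$ acting by right multiplication on the second factor, and with bimodule structure
\begin{equation}\label{coaction}
a(x\otimes\gamma)a'=axa'\otimes\sigma\gamma\qquad(a\in\Lambda_\sigma,\ x,a'\in\Lambda).
\end{equation}
This is free over $\OO\Gamma$, with coinvariants $\Lambda$. If $\Lambda$ is Morita equivalent to $B$, we can transport $Y(\Lambda)$ to a $\Gamma$-deformation of $B$. For a graded model $A=jBj$ this gives the $\Pi$-deformation
$$Y_B:=Bj\otimes_AY(A)\otimes_AjB.$$

\begin{theorem}\label{classification}
For every finite $p$-group $\Gamma$, the map $\eta\mapsto\eta_*Y_B$ is a bijection
$$\Hom_{\mathcal{C}}(\Pi(B),\Gamma)\longrightarrow\Def(B,\Gamma).$$
\end{theorem}

The proof takes up the rest of this section.

\subsection{Reduction to permutation modules}

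Write $H=G\times G$, let $Y$ be a $\Gamma$-deformation of $B$, and fix an isomorphism $Y_\Gamma\cong B$.

\begin{proposition}\label{perm}
$Y$ is a $p$-permutation $\OO[H\times\Gamma]$-module.
\end{proposition}
\begin{proof}
Let $S$ be a Sylow $p$-subgroup of $H$. As $Y$ is free over $\OO\Gamma$, multiplication by $\sum_{\gamma\in\Gamma}\gamma$ induces an isomorphism $Y_\Gamma\cong Y^\Gamma$. So $Y^\Gamma$ is a permutation $\OO S$-module. Now apply Theorem \ref{weiss} to the normal subgroup $\Gamma$ of $S\times\Gamma$.
\end{proof}

For a $p$-subgroup $Q\leq G$ and a homomorphism $\eta:Q\to\Gamma$, write
$$Q_\eta:=\{(u,u,\eta(u)):u\in Q\}\leq H\times\Gamma.$$
The projection $Y\to B$ induces a map $Y(Q_\eta)\to B(\Delta Q)$. It is equivariant for the normaliser of $Q_\eta$, which acts on the target through its image in $H$. Write $B(\Delta Q)_\eta$ for the image of this map. It depends only on the conjugacy class $[\eta]$.

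\begin{proposition}\label{decomp}
We have $B(\Delta Q)=\bigoplus_{[\eta]}B(\Delta Q)_\eta$, and the map above induces an isomorphism
$$Y(Q_\eta)_{C_\Gamma(\eta(Q))}\cong B(\Delta Q)_\eta.$$
\end{proposition}
\begin{proof}
By Proposition \ref{perm}, $Y$ has a basis $\Omega$ stable under $\Delta Q\times\Gamma$. The action of $\Gamma$ on $\Omega$ is free, and $\Omega/\Gamma$ is a $\Delta Q$-stable basis of $B$. Suppose the orbit $\omega\Gamma$ is fixed by $\Delta Q$. Then the equation $(u,u)\omega=\omega\eta_\omega(u)$ defines a homomorphism $\eta_\omega:Q\to\Gamma$, and this is the unique $\eta$ for which $Q_\eta$ fixes $\omega$. Replacing $\omega$ by $\omega\gamma$ replaces $\eta_\omega$ by $\gamma^{-1}\eta_\omega\gamma$. Therefore
$$(\Omega/\Gamma)^{\Delta Q}=\coprod_{[\eta]}\Omega^{Q_\eta}/C_\Gamma(\eta(Q)),$$
which gives both claims.
\end{proof}

Each $B(\Delta Q)_\eta$ is stable under $C_G(Q)\times C_G(Q)$, so it is an ideal of $B(\Delta Q)$. By the proposition, it is a sum of blocks $kC_G(Q)e$. So each Brauer pair $(Q,e)$ of $B$ determines a unique class $[\eta]$ with $e\in B(\Delta Q)_\eta$. We call this the \emph{type} of $(Q,e)$. A non-zero module for a $p$-group over $k$ has non-zero coinvariants, so
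\begin{equation}\label{type}
(Q,e)\text{ has type }[\eta]\iff e\,Y(Q_\eta)\neq0.
\end{equation}
Let $g\in N_G(Q)$ and write $\eta^g(u)=\eta(g^{-1}ug)$. The element $(g,g)$ sends the fixed points of $Q_\eta$ to those of $Q_{\eta^g}$. Hence
\begin{equation}\label{conj}
(Q,e)\text{ has type }[\eta]\implies(Q,geg^{-1})\text{ has type }[\eta^g].
\end{equation}

\subsection{The homomorphism attached to a deformation}

Let $\theta=\theta_Y:P\to\Gamma$ represent the type of $(P,e_P)$. By \eqref{type}, its conjugacy class depends only on the isomorphism class of $Y$.

\begin{proposition}\label{restrict}
For every $Q\leq P$, the pair $(Q,e_Q)$ has type $[\theta|_Q]$.
\end{proposition}
\begin{proof}
Let $i$ be a source idempotent. Then $iY$ is a direct summand of the restriction of $Y$ to $P_\theta$, so it has a $P_\theta$-stable basis. For $Q\leq P$ we have $(iY)(Q_\theta)=\Br_Q(i)Y(Q_\theta)$.

The element $\Br_P(i)$ is non-zero and lies in $kC_G(P)e_P\subset B(\Delta P)_\theta$. So it acts non-trivially on $B(\Delta P)_\theta$, and therefore on $Y(P_\theta)$. Thus $(iY)(P_\theta)\neq0$, and $P_\theta$ fixes an element of the basis of $iY$. This element is also fixed by $Q_\theta$, so $\Br_Q(i)Y(Q_\theta)\neq0$. As $\Br_Q(i)=e_Q\Br_Q(i)$, we conclude by \eqref{type}.
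\end{proof}

\begin{proposition}\label{killhyp}
The homomorphism $\theta$ is trivial on $\hyp(B)$.
\end{proposition}
\begin{proof}
Let $Q\leq P$, and let $g$ be a $p'$-element of $N_G(Q,e_Q)$. By Proposition \ref{restrict} and \eqref{conj}, there is $\gamma\in\Gamma$ with $\theta(g^{-1}ug)=\gamma^{-1}\theta(u)\gamma$ for all $u\in Q$. Iterating,
$$\theta(g^{-m}ug^m)=\gamma^{-m}\theta(u)\gamma^m\qquad(m\geq1).$$
The orders of $g$ and $\gamma$ are coprime, so we can choose $m$ with $g^m=g$ and $\gamma^m=1$. Then $\theta(g^{-1}ug)=\theta(u)$.
\end{proof}

\begin{proposition}\label{unique}
The conjugacy class of $\theta$ determines $Y$ up to isomorphism.
\end{proposition}
\begin{proof}
We first show that $X:=P_\theta$ is a vertex of the indecomposable module $Y$. Suppose $Y(X_1)\neq0$ for a $p$-subgroup $X_1$. Then $X_1$ fixes an element $\omega$ of an $X_1\Gamma$-stable basis of $Y$. So $X_1\cap\Gamma=1$, and the image of $X_1$ in $H$ fixes the basis element $\omega\Gamma$ of $B$. By Theorem \ref{broue} this image lies in a vertex of $B$, so $|X_1|\leq|P|$. As $Y(X)\neq0$ and $|X|=|P|$, the group $X$ is a vertex.

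Write $N=N_{H\times\Gamma}(X)/X$. By Theorem \ref{broue}, it suffices to show that $\theta$ determines the projective $kN$-module $Y(X)$. The group $C=C_\Gamma(\theta(P))$ is the intersection of $\Gamma$ with the normaliser of $X$, so its image in $N$ is a normal $p$-subgroup. It therefore acts trivially on all simple $kN$-modules, and $Y(X)$ is the projective cover of $Y(X)_C$. By Proposition \ref{decomp} we have $Y(X)_C\cong B(\Delta P)_\theta$. By \eqref{conj}, this is the sum of the blocks
$$kC_G(P)ge_Pg^{-1},\qquad g\in N_G(P),\quad[\theta^g]=[\theta].$$
This $kN$-module is described in terms of $\theta$ alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
By Propositions \ref{killhyp} and \ref{unique}, $Y\mapsto\theta_Y$ is an injection $\Def(B,\Gamma)\to\Hom_{\mathcal{C}}(\Pi,\Gamma)$. It remains to show that it sends $Y=\eta_*Y_B$ to $\eta$.

We have $jY_Bj=Y(A)$. Let $y\in Y$ be the image of $j\otimes1\in Y(A)$. By \eqref{coaction}, for $u\in P$ we have
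$$u(j\otimes1)u^{-1}=j\otimes\bar u.$$
So $y$ is fixed by $P_\theta$, where $\theta(u)=\eta(\bar u)$. The image of $y$ in $B$ is $j$, so $\Br_P(j)\in B(\Delta P)_\theta$. As $\Br_P(j)e_P\neq0$, the pair $(P,e_P)$ has type $[\theta]$.
\end{proof}

In particular, $Y_B$ does not depend on the graded model. We can now prove the intrinsic description of $\Pi$.

\begin{proof}[Proof of Corollary \ref{intrinsic}]
Suppose $B$ is Morita equivalent to a crossed product $\Lambda$ of $\Gamma$ with an indecomposable algebra $\Lambda_1$. The map
$$\Lambda\otimes_{\Lambda_1}\Lambda\to Y(\Lambda),\qquad a\otimes a'\mapsto aa'\otimes\sigma\quad(a\in\Lambda_\sigma),$$
is an isomorphism of $\Lambda$-$\Lambda$-bimodules. Apply Proposition \ref{green} to the crossed product $\Lambda\otimes\Lambda^{\mathrm{op}}$ and the indecomposable bimodule $\Lambda_1$. We find that $Y(\Lambda)$ is indecomposable as a bimodule, even after forgetting the action of $\Gamma$. By Theorem \ref{classification}, it corresponds to $\eta_*Y_B$ for some $\eta:\Pi\to\Gamma$. As a $B$-$B$-bimodule, $\eta_*Y_B$ is a direct sum of $|\Gamma:\eta(\Pi)|$ non-zero summands. So $\eta$ is surjective.

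Conversely, let $K\trianglelefteq\Pi$, and let $A=iBi$ be graded as in Theorem \ref{puig}. Then $A$ is a crossed product of $\Pi/K$ with $A_K$. The group $P$ permutes the block idempotents of $A_K$, and it does so transitively since $i$ is primitive in $B^P$. So $i=\operatorname{Tr}_{P_0}^P(f)$, where $f$ is one of these idempotents and $P_0$ is its stabiliser. As $\Br_P(i)\neq0$, we have $P_0=P$. Thus $A_K$ is indecomposable.
\end{proof}

\section{Stable equivalences}

A \emph{stable equivalence of Morita type} between $B$ and $B'$ consists of a $B$-$B'$-bimodule $M$ and a $B'$-$B$-bimodule $N$, each projective on both sides, such that
$$M\otimes_{B'}N\cong B\oplus Z,\qquad N\otimes_BM\cong B'\oplus Z',$$
for projective bimodules $Z$ and $Z'$. Morita equivalences and derived equivalences between blocks both give rise to these. We fix such data, and write $\Pi'=\Pi(B')$.

\subsection{Transport of deformations}

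\begin{proposition}\label{transport}
There is a bijection $T:\Def(B,\Gamma)\to\Def(B',\Gamma)$, natural in $\Gamma$, such that
$$N\otimes_BY\otimes_BM\cong T(Y)\oplus(Z'\otimes\OO\Gamma).$$
\end{proposition}
\begin{proof}
As $N$ and $M$ are projective over $B$, the left hand side is isomorphic as an $\OO\Gamma$-module to a summand of a direct sum of copies of $Y$. So it is free over $\OO\Gamma$. Its coinvariants are $B'\oplus Z'$. Lemma \ref{split} now gives $T(Y)$, which is unique by the Krull--Schmidt theorem. The construction commutes with $\eta_*$, so it is natural.

Define $T'$ in the opposite direction in the same way. Up to projective summands, $T'T(Y)$ is
$$(B\oplus Z)\otimes_BY\otimes_B(B\oplus Z).$$
The summands involving $Z$ are deformations of projective bimodules, so they are projective by Lemma \ref{split}. Both $Y$ and $T'T(Y)$ are indecomposable, and they are not projective since $B$ is not. So $T'T(Y)\cong Y$. By symmetry $T$ and $T'$ are mutually inverse.
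\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{classification} and Proposition \ref{transport}, the functors $\Hom_{\mathcal{C}}(\Pi,-)$ and $\Hom_{\mathcal{C}}(\Pi',-)$ are isomorphic. By Yoneda's lemma this isomorphism comes from an isomorphism $\alpha:\Pi'\to\Pi$ in $\mathcal{C}$. A homomorphism which is invertible up to conjugation is an isomorphism of groups.
\end{proof}

The isomorphism $\alpha$ is unique up to inner automorphisms, and is characterised by
\begin{equation}\label{alpha}
T(Y_B)\cong\alpha_*Y_{B'}.
\end{equation}
It is well known that $|P|=|P'|$ (see Lemma \ref{cartan} below), so we also have the following.

\begin{corollary}\label{orders}
If there is a stable equivalence of Morita type between $B$ and $B'$, then the quotients of $P$ and $P'$ by their focal subgroups are isomorphic, and $|\hyp(B)|=|\hyp(B')|$.
\end{corollary}

\subsection{The torus in $\HH^1$}

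Write $\bar B=k\otimes B$, and similarly for other algebras and modules. Given $\chi\in\Hom(\Pi,k)$, the rule $a\mapsto\chi(\sigma)a$ for $a\in\bar A_\sigma$ is a derivation of $\bar A$. Let $D_\chi$ be its class in $\HH^1(\bar A)\cong\HH^1(\bar B)$. Let $E_\chi$ be the self-extension of the trivial $k\Pi$-module on which $\sigma$ acts by
$$\begin{pmatrix}1&\chi(\sigma)\\0&1\end{pmatrix}.$$
By \eqref{coaction}, $D_\chi$ is the class of the self-extension $Y_B\otimes_{\OO\Pi}E_\chi$ of the bimodule $\bar B$.

\begin{proof}[Proof of Corollary \ref{torus}]
The isomorphism in question is the map
$$\Ext^1(\bar B,\bar B)\to\Ext^1(\bar B'\oplus\bar Z',\bar B'\oplus\bar Z')=\Ext^1(\bar B',\bar B')$$
given by applying $N\otimes_B-\otimes_BM$ to extensions of bimodules. It does not depend on the decomposition of $N\otimes_BM$, as a change of decomposition acts by conjugation by a central unit of $\bar B'$. By Proposition \ref{transport} and \eqref{alpha}, it sends $D_\chi$ to the class of
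$$(\alpha_*Y_{B'})\otimes_{\OO\Pi}E_\chi\cong Y_{B'}\otimes_{\OO\Pi'}E_{\chi\circ\alpha},$$
which is $D_{\chi\circ\alpha}$.
\end{proof}

\section{Examples}

\begin{example}[Nilpotent blocks]
If $B$ is nilpotent, then Corollary \ref{orders} shows that $B'$ is nilpotent, and Theorem \ref{main} gives $P\cong P'$. The subgroup in Theorem \ref{graded}(2) is the graph of an isomorphism. This is the case treated in \cite{RS}, \cite{Weiss} and \cite{Puig99}.
\end{example}

\begin{example}[Cancellation]
Let $B$ be any block and $Q$ a finite $p$-group. The block $B\otimes\OO Q$ of $G\times Q$ has hyperfocal quotient $\Pi(B)\times Q$. Finite groups can be cancelled from direct products. So if $B\otimes\OO Q_1$ and $B\otimes\OO Q_2$ are stably equivalent of Morita type, then $Q_1\cong Q_2$. For $p=2$, take the non-isomorphic groups of order $2^9$ with $kQ_1\cong kQ_2$ found in \cite{GMR}. Then no invariant of the blocks over $k$ can tell them apart, and their focal quotients are isomorphic.
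\end{example}

\begin{example}[Wreath products]
Let $L$ be a finite group with $L=O^p(L)$, and let $S$ be a non-trivial $p$-group of permutations. Then $O^p(L\wr S)$ is the base group. So the derived category of the principal block of $\OO[L\wr S]$ determines the group $S$.
\end{example}

\begin{example}[$C_p$]
Corollary \ref{torus} also needs the equivalence to be defined over $\OO$. Write $kC_p=k[x]/(x^p)$, with $1+x$ a generator of $C_p$. The torus is spanned by the derivation $x\mapsto1+x$. The automorphism $x\mapsto\lambda x$ conjugates this to $x\mapsto\lambda^{-1}+x$, which lies outside the torus when $\lambda\neq1$.
\end{example}

\section{Gradings on Equivalences}

We keep the notation of Section 4, and assume that $M$ is indecomposable. It is not projective, since $M\otimes_{B'}N$ is not. We identify $\Pi'$ with $\Pi$ using $\alpha$. Choose graded models $A=jBj$ and $A'=j'B'j'$, and write $L=jMj'$. This is an indecomposable $A$-$A'$-bimodule.

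\subsection{Grading the bimodule}

\begin{proposition}\label{intertwine}
There is an isomorphism of $A$-$A'$-bimodules $Y(A)\otimes_AL\cong L\otimes_{A'}Y(A')$ which commutes with the right actions of $\Pi$.
\end{proposition}
\begin{proof}
By \eqref{alpha}, $N\otimes_BY_B\otimes_BM\cong Y_{B'}\oplus(Z'\otimes\OO\Pi)$. Tensoring on the left with $M$ gives
$$(Y_B\otimes_BM)\oplus(Z\otimes_BY_B\otimes_BM)\cong(M\otimes_{B'}Y_{B'})\oplus\big((M\otimes_{B'}Z')\otimes\OO\Pi\big).$$
On each side, the second summand is projective by Lemma \ref{split}. The first is a deformation of $M$, so it is indecomposable and not projective. Hence $Y_B\otimes_BM\cong M\otimes_{B'}Y_{B'}$. Now multiply by $j$ and $j'$.
\end{proof}

\begin{proposition}\label{gradable}
There is a decomposition $L=\bigoplus_{\pi\in\Pi}L_\pi$ with $A_\sigma L_\pi A'_\tau\subset L_{\sigma\pi\tau}$.
\end{proposition}
\begin{proof}
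The bimodule $Y(A)$ is free as a right $A$-module on the elements $1\otimes\pi$, and $Y(A')$ is free as a left $A'$-module on the same elements. So both sides of Proposition \ref{intertwine} can be identified with $L\otimes\OO\Pi$, with $\Pi$ acting by right multiplication. For $a\in A_\sigma$ and $a'\in A'_\tau$, the two bimodule structures are
$$a(l\otimes\pi)a'=ala'\otimes\sigma\pi\qquad\text{and}\qquad a(l\otimes\pi)a'=ala'\otimes\tau^{-1}\pi.$$
On both sides, define a new right action of $A'$ by letting $a'\in A'_\tau$ act as $a'$ followed by $\tau$. The isomorphism is compatible with the new actions, because it commutes with $\Pi$. The bimodule structures become
$$a(l\otimes\pi)a'=ala'\otimes\sigma\pi\tau\qquad\text{and}\qquad a(l\otimes\pi)a'=ala'\otimes\tau^{-1}\pi\tau.$$
The first bimodule, which we call $W$, is graded by $W_\pi=L\otimes\pi$. The second has $L\otimes1\cong L$ as a direct summand. So $L$ is a summand of $W$.

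The algebra $\Lambda=A\otimes A'^{\mathrm{op}}$ is a crossed product graded by $\Pi\times\Pi$, with $(\sigma,\tau)$-component $A_\sigma\otimes A'_{\tau^{-1}}$. Let $\Lambda_\Delta$ be the subalgebra belonging to the diagonal subgroup. The graded bimodules are exactly the $\Lambda$-modules induced from $\Lambda_\Delta$, and $W\cong\Lambda\otimes_{\Lambda_\Delta}W_1$. By Proposition \ref{green}, each indecomposable summand of $W_1$ induces to an indecomposable $\Lambda$-module. One of these is isomorphic to $L$, so $L$ is graded.
\end{proof}

\subsection{Restriction to subalgebras}

For $K\leq\Pi$, write $L_K=\bigoplus_{\pi\in K}L_\pi$. The next statement is a standard property of graded equivalences.

\begin{proposition}\label{restriction}
If $M$ induces a Morita equivalence, then $L_K$ induces a Morita equivalence between $A_K$ and $A'_K$.
\end{proposition}
\begin{proof}
As $L$ is projective over $A$ and $A$ is free over $A_K$, the summand $L_K$ of $L$ is projective over $A_K$. We have $L_K\cong A_K\otimes_{A_1}L_1$, so
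$$\End_{A_K}(L_K)\cong\bigoplus_{\pi\in K}\Hom_{A_1}(L_1,L_\pi).$$
Right multiplication sends $A'_\pi$ into the summand labelled by $\pi$. For $K=\Pi$ the total map is bijective, so it is bijective on each summand. Hence $(A'_K)^{\mathrm{op}}\cong\End_{A_K}(L_K)$. By symmetry, $L_K$ is projective over $A'_K$ with endomorphism algebra $A_K$. A faithfully balanced bimodule which is finitely generated and projective on both sides induces a Morita equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graded} and Corollary \ref{principal}]
Take $A$ and $A'$ to be source algebras. Part (1) is Proposition \ref{gradable}, and part (3) is Proposition \ref{restriction} with $K=1$.

For part (2), let $D\leq P\times P'$ be the subgroup in the statement. The group $P\times P'$ permutes the components $L_\pi$ transitively, and $D$ is the stabiliser of $L_1$. So the $\OO[P\times P']$-module $L$ is induced from $D$. Now $M\cong B\otimes_BM\otimes_{B'}B'$ is a summand of $Bj\otimes_{\OO P}L\otimes_{\OO P'}j'B'$, which is a summand of $\operatorname{Ind}_{P\times P'}^{G\times G'}L$. Thus $M$ is relatively $D$-projective.

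For the corollary, take the principal blocks themselves as graded models. Then $A_K$ is the principal block of the preimage of $K$ in $G$, and Proposition \ref{restriction} applies.
\end{proof}

\section{Partial results over $k$}

Theorem \ref{weiss} has no analogue over $k$, where permutation modules have self-extensions. For principal blocks we can use the trivial module in its place. Write $\mathcal{K}(\bar B)$ for the Grothendieck group of $\bar B$-modules modulo the classes of projective modules, which is the cokernel of the Cartan matrix.

\begin{lemma}\label{cartan}
The group $\mathcal{K}(\bar B)$ has exponent $|P|$. If $i$ is a source idempotent, then the class of a $\bar B$-module $V$ has order $|P|$ if and only if $p\nmid\dim iV$. A stable equivalence of Morita type between $\bar B$ and $\bar B'$ induces an isomorphism $\mathcal{K}(\bar B)\cong\mathcal{K}(\bar B')$, so that $|P|=|P'|$.
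\end{lemma}
\begin{proof}
By Brauer's theorem on the elementary divisors of the Cartan matrix, $\mathcal{K}(\bar B)$ is the direct sum of $\mathbb{Z}/|P|$ and a $p$-group of smaller exponent. If $V$ is projective then $iV$ is free over $kP$, so $V\mapsto\dim iV$ defines a homomorphism $\mathcal{K}(\bar B)\to\mathbb{Z}/|P|$. It is surjective, since for $V=\bar Bi\otimes_{kP}k$ the dimension of $iV$ is prime to $p$. It therefore splits, and its kernel has smaller exponent. This gives the second claim. For the last, the functors of the equivalence are exact, preserve projective modules, and are inverse up to projective summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}]
Let $M$ and $N$ induce a stable equivalence of Morita type between $\bar B$ and $\bar B'$, with $B$ principal. Projective $kG$-modules have dimension divisible by $|P|$, so the trivial module has order $|P|$ in $\mathcal{K}(\bar B)$. Write $V=N\otimes_{\bar B}k$, and let $i'$ be a source idempotent of $B'$. By Lemma \ref{cartan}, $p\nmid\dim i'V$.

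Consider the $\Pi'$-deformation $Y=\bar Y_{B'}\otimes_{\bar B'}V$ of $V$. Let $\chi\in\Hom(\Pi',k)$ be non-zero. We claim that the self-extension $Y\otimes_{k\Pi'}E_\chi$ of $V$ does not split. Multiplying by $i'$ and restricting to $P'$ gives $i'V\otimes E_\chi$, by \eqref{coaction}. The class of this extension is
$$\chi\cdot\operatorname{id}\in\operatorname{H}^1(P',\End_k(i'V)).$$
Its image under the trace is $\dim(i'V)\chi\neq0$, which proves the claim.

Now $M\otimes_{\bar B'}V$ is the direct sum of $k$ and a projective module. By Lemma \ref{split}, $M\otimes_{\bar B'}Y$ is the direct sum of a $\Pi'$-deformation $Y_0$ of $k$ and a projective module. The functor $M\otimes_{\bar B'}-$ is injective on $\Ext^1$, so $Y_0\otimes_{k\Pi'}E_\chi$ does not split for any $\chi\neq0$.

Write $J$ for the radical of $k\Pi'$. As $Y_0$ is free of rank one over $k\Pi'$, the action of $G$ on it is given by a homomorphism $\varphi:G\to1+J$. Elements of $1+J$ have $p$-power order, so $\varphi$ factors through $G/O^p(G)\cong\Pi$. It gives an algebra homomorphism $k\Pi\to k\Pi'$. Identify $\Hom(\Pi',k)$ with the dual of $J/J^2$. Then the class of $Y_0\otimes_{k\Pi'}E_\chi$ in $\operatorname{H}^1(G,k)$ is $g\mapsto\chi(\varphi(g)-1)$. This is non-zero for every $\chi\neq0$, so the elements $\varphi(g)-1$ span $J/J^2$. Hence $k\Pi\to k\Pi'$ is surjective.

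If $B'$ is also principal, then by symmetry $|\Pi|=|\Pi'|$, and the surjection is an isomorphism.
\end{proof}

\begin{remark}
We have not been able to prove the isomorphism $k\Pi(B)\cong k\Pi(B')$ for arbitrary blocks over $k$. Over $\OO$, Theorem \ref{main} determines the defect group only modulo the hyperfocal subgroup, and we do not settle whether the defect group itself is a Morita invariant.
\end{remark}

\begin{thebibliography}{MSZ20}

\bibitem[ABR26]{ABR} M. Antrobus, B. Briggs and L. Rubio y Degrassi, \emph{Outer derivations on blocks of group algebras}, arXiv:2601.09602.

\bibitem[Ant25]{Ant25} M. Antrobus, \emph{On solvability of $\HH^1$ of odd $p$-groups}, arXiv preprint, December 2025.

\bibitem[Ant26]{Ant26} M. Antrobus, \emph{On non-vanishing of the first Hochschild cohomology of blocks}, arXiv:2611.18285.

\bibitem[BR23]{BR} B. Briggs and L. Rubio y Degrassi, \emph{Maximal tori in $\HH^1$ and the fundamental group}, Int. Math. Res. Not. (2023).

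\bibitem[Bro85]{Broue} M. Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. 93 (1985), 401--408.

\bibitem[GMR22]{GMR} D. Garc\'ia-Lucas, L. Margolis and \'A. del R\'io, \emph{Non-isomorphic $2$-groups with isomorphic modular group algebras}, J. Reine Angew. Math. 783 (2022), 269--274.

\bibitem[Lin18a]{Lin18} M. Linckelmann, \emph{On automorphisms and focal subgroups of blocks}, in Geometric and Topological Aspects of the Representation Theory of Finite Groups, Springer Proc. Math. Stat. 242, 2018.

\bibitem[Lin18b]{LinBook} M. Linckelmann, \emph{The Block Theory of Finite Group Algebras, Volumes I and II}, Cambridge University Press, 2018.

\bibitem[LW25]{LW25} M. Linckelmann and J. Wang, \emph{On the solvability of the Lie algebra $\HH^1(B)$ for blocks of finite groups}, arXiv:2503.16697.

\bibitem[LW26]{LW26} M. Linckelmann and J. Wang, \emph{The Lie algebra structure of $\HH^1(B)$ for blocks with a normal defect group}, arXiv:2610.32673.

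\bibitem[MSZ20]{MSZ} J. W. MacQuarrie, P. Symonds and P. A. Zalesskii, \emph{Infinitely generated pseudocompact modules for finite groups and Weiss' Theorem}, Adv. Math. 361 (2020), 106925.

\bibitem[Pui99]{Puig99} L. Puig, \emph{On the Local Structure of Morita and Rickard Equivalences between Brauer Blocks}, Progress in Mathematics 178, Birkh\"auser, 1999.

\bibitem[Pui00]{Puig00} L. Puig, \emph{The hyperfocal subalgebra of a block}, Invent. Math. 141 (2000), 365--397.

\bibitem[RS87]{RS} K. Roggenkamp and L. Scott, \emph{Isomorphisms of $p$-adic group rings}, Ann. of Math. 126 (1987), 593--647.

\bibitem[Wei88]{Weiss} A. Weiss, \emph{Rigidity of $p$-adic $p$-torsion}, Ann. of Math. 127 (1988), 317--332.

\end{thebibliography}
\end{document}
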